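# Weighted projective degenerations of Fano threefolds: DeVleming's conjecture and a finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove DeVleming's conjecture classifying the weighted projective degenerations of $\mathbb P^3$. We also prove that, with finitely many exceptions, every $\mathbb Q$-Gorenstein smoothable weighted projective threefold belongs to one of five Markov-type families, and that none smooths to an intersection of two quadrics. This answers two questions of Chen and Lee. The main tool is a new obstruction at the torus-fixed points. A smoothing gives a degeneration of K3 surfaces, whose Kulikov model forces a relation in the braid group on three strands.

## 1. Introduction

We work over $\mathbb C$. Let $X=\mathbb P(w_0,w_1,w_2,w_3)$ be well formed, so any three weights are coprime. A *smoothing* of $X$ is a flat projective family $\mathcal X\to\Delta$ over a smooth pointed curve, with $K_{\mathcal X}$ $\mathbb Q$-Cartier, special fibre $X$ and smooth general fibre $Y$. Then $Y$ is Fano.

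### Previous results

Hacking and Prokhorov [HP] solved the corresponding problem for surfaces. Taking cones over their surfaces, as in [DLT, §3], gives five infinite families of smoothable threefolds. Here $V_d$ denotes a del Pezzo threefold of degree $d$.

| | $X$ | equation | $Y$ |
|---|---|---|---|
| 1 | $\mathbb P(a^2,b^2,c^2,abc)$ | $a^2+b^2+c^2=3abc$ | $\mathbb P^3$ |
| 2 | $\mathbb P(a^2,b^2,2c^2,4abc)$ | $a^2+b^2+2c^2=4abc$ | $\mathbb P^3$ |
| 3 | $\mathbb P(a^2,b^2,2c^2,2abc)$ | $a^2+b^2+2c^2=4abc$ | quadric $Q^3$ |
| 4 | $\mathbb P(a^2,b^2,5c^2,5abc)$ | $a^2+b^2+5c^2=5abc$ | $V_5$ |
| 5 | $\mathbb P(a^2,2b^2,3c^2,6abc)$ | $a^2+2b^2+3c^2=6abc$ | $V_6$ |

DeVleming conjectured that families 1 and 2 are the only weighted projective degenerations of $\mathbb P^3$ [DeV, Conjecture 4.64]. Chen and Lee [CL1] verified this for weights at most $800$ and for certain spaces $\mathbb P(1,a,b,c)$. In [CL2] they listed numerical candidates with $\sum w_i\le5000$ for other Fano threefolds of Picard number one, gave sporadic examples, and asked:

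- **(Q1)** Does every family of Fano threefolds of Picard number one have a weighted projective degeneration?
- **(Q2)** Apart from $\mathbb P^3$, $Q^3$ and $V_5$, does each such family have only finitely many?

### New results

**Theorem A.** DeVleming's conjecture holds: $X$ smooths to $\mathbb P^3$ if and only if it belongs to family 1 or 2.

**Theorem B.** All but finitely many smoothable weighted projective threefolds belong to families 1–5. No assumption is made on the Picard number of $Y$. In particular, the answer to (Q2) is yes.

**Theorem C.** No weighted projective threefold smooths to $V_4$, the intersection of two quadrics in $\mathbb P^5$. In particular, the answer to (Q1) is no.

The finite set in Theorem B is not empty, since it contains $\mathbb P(2,3,3,4)$ by [DLT]. We do not determine it completely.

Throughout, $\{i,j,k,l\}=\{0,1,2,3\}$ unless stated otherwise. Put
$$S=\sum w_i,\qquad g_{ij}=\gcd(w_i,w_j,S),\qquad G=\prod_{i<j}g_{ij},\qquad m_i=\frac{w_i}{g_{ij}g_{ik}g_{il}}.$$
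By well-formedness the six $g_{ij}$ are pairwise coprime. So $G\mid S$, and $m_i$ is an integer prime to $g_{jk}g_{jl}g_{kl}$. Theorems A–C follow from the next result.

**Theorem D.** Suppose $X$ smooths to $Y$. Let $r$ be the Fano index of $Y$, write $-K_Y=rH$, and put $d=H^3$.

1. $S=rG$ and $G=d\,m_0m_1m_2m_3$.
2. If $m_i>1$, there is $j\neq i$ such that $m_i\mid g_{ij}$ and $g_{ik}\equiv\pm g_{il}\pmod{m_i}$.

We assume nothing about the singularities of $X$ in codimension two, and we use no computer calculation.

## 2. The index and two equations

Fix a smoothing. We shrink $\Delta$ and make finite base changes freely, and $t$ is a parameter at the special point. Let $z_0,\dots,z_3$ be the coordinates on $X$, and let $C_{ij}=\{z_k=z_l=0\}$.

By inversion of adjunction $\mathcal X$ is klt. So $\mathcal O_{\mathcal X}(E)$ is Cohen–Macaulay for every $\mathbb Q$-Cartier Weil divisor $E$ [KM, Corollary 5.25]. It is therefore flat over $\Delta$ and restricts to some $\mathcal O_X(n)$. If $n\geq0$, this sheaf has no higher cohomology, so its sections lift.

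### Proof of Theorem D(1)

After base change, $H$ extends to a Weil divisor $\mathcal H$ on $\mathcal X$. The fibres are irreducible, so we may assume $r\mathcal H\sim-K_{\mathcal X}$. Thus $\mathcal H$ is $\mathbb Q$-Cartier and restricts to $\mathcal O_X(S/r)$.

*First, $G$ divides $S/r$.* At a general point of $C_{ij}$, the index-one cover of $X$ is $\mathbb C\times\mathbb C^2/\mu_{g_{ij}}$, a hypersurface of transverse type $A_{g_{ij}-1}$. So the index-one cover of $\mathcal X$ is a four-dimensional hypersurface, smooth outside a curve. By purity for complete intersections [SGA2, X.3.4], every $\mathbb Q$-Cartier Weil divisor on it is Cartier. Applying this to $\mathcal H$ and restricting to the special fibre gives $g_{ij}\mid S/r$.

*Second, $r'=S/G$ divides $r$.* We may assume $r'>1$. We use Schlessinger's lifting argument [Sc]. Put
$$A=\bigoplus_{n\ge0}\mathbb C[z]_{nS},\qquad F=\bigoplus_{n\ge0}\mathbb C[z]_{nS+G}.$$
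Let $U\subset\operatorname{Spec}A=\mathbb C^4/\mu_S$ be the complement of the four axes. Stabilizers of points off the axes lie in $\mu_G$. Hence $F|_U$ is invertible, and multiplication gives $F^{\otimes r'}\cong A(1)$ on $U$. The module $F$ is maximal Cohen–Macaulay and the axes have codimension three. So $H^0(U,F)=F$ and $H^1(U,F)=0$, and likewise for $A$.

The relative anticanonical ring $\mathcal A$ is a flat graded deformation of $A$ over $\mathbb C[[t]]$. Roots of line bundles lift uniquely over nilpotent thickenings. So $F|_U$ lifts, with its grading, to every order in $t$. By the vanishing of $H^1$, the global sections of these lifts are flat deformations of $F$.

Their degreewise limit is a finite graded $\mathcal A$-module $\mathcal F$ with a map $\mathcal F^{\otimes r'}\to\mathcal A(1)$. It defines an $r'$-th root of $-K$ on an open subset of $\operatorname{Proj}\mathcal A$ containing $X_{\rm reg}$. The complement of this subset has dimension at most one in the smooth generic fibre. Hence $-K_Y$ is divisible by $r'$.

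Thus $S=rG$. Finally, $\prod w_i=G^2\prod m_i$, so $d=G^3/\prod w_i=G/\prod m_i$. ∎

Define
$$x_i=\frac{w_i}{G}=\frac{m_i}{g_{jk}g_{jl}g_{kl}},\qquad N_{ij}=\frac{g_{ij}g_{kl}}{m_im_j}.$$

**Proposition 2.1.** We have
$$\sum_i x_i=r, \tag{E1}$$
$$\sum_{i<j}N_{ij}=\frac{24}{r}. \tag{E2}$$

When all transverse singularities have type $A$, (E2) is the Hilbert identity of [CL1, CL2]. We adapt their proof.

*Proof.* (E1) is the equality $S=rG$. For $n\ge0$, flatness and Riemann–Roch give
$$\dim\mathbb C[z]_{nG}=\chi(Y,nH)=\frac d6n^3+\frac{rd}4n^2+\frac{r^2d+24/r}{12}\,n+1.$$
Expand $\prod(1-s^{w_i})^{-1}$ in partial fractions. The left side becomes $\sum_\zeta p_\zeta(nG)\zeta^{-nG}$, where $\zeta$ runs over the poles and the $p_\zeta$ are polynomials. The total is a polynomial in $n$, so the terms with $\zeta^G\ne1$ cancel.

The linear coefficient of $p_1$ is $(S^2+\sum_{i<j} w_iw_j)/(12\prod w_i)$. The other multiple poles with $\zeta^G=1$ are the nontrivial elements of the groups $\mu_{g_{ij}}$. Since $g_{ij}\mid w_k+w_l$, their linear coefficients add up to
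$$\frac1{w_iw_j}\sum_{1\ne\zeta\in\mu_{g_{ij}}}\frac1{(1-\zeta)(1-\zeta^{-1})}=\frac{g_{ij}^2-1}{12w_iw_j}.$$
Comparing coefficients of $n$ gives $\sum g_{ij}^2G/(w_iw_j)=24/r$, which is (E2). ∎

## 3. An affine triangle at a fixed point

In §§3–4 we work at $P=[1:0:0:0]$, and $\{i,j,k\}=\{1,2,3\}$. Write
$$m=m_0>1,\qquad g_j=g_{0j},\qquad e=g_1g_2g_3.$$
Then $w_0=me$, and $G/e$ is prime to $m$.

Let $B_i=\{z_i=0\}$. Its character lattice $\Lambda_i$ consists of the Laurent monomials in $z_j,z_k$ of degree divisible by $w_0$. Let $\Lambda_i'$ consist of those of degree divisible by $e$. The map
$$\operatorname{wt}_i=\deg/e:\ \Lambda_i'\to\mathbb Z/m$$
is onto, with kernel $\Lambda_i$.

A *focus-focus point* of an integral affine surface is the singularity obtained by cutting the plane along a rational ray and regluing by a primitive shear fixing that ray.

**Proposition 3.1.** There is an integral affine disc $\Sigma$, with finitely many interior focus-focus points, having the following properties. Let $\Lambda$ be the local system of integral cotangent vectors on its nonsingular part.

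1. $\Sigma$ has three straight sides and three corners $v_1,v_2,v_3$. The corner $v_i$ is identified with the cone of the toric surface $B_i$ at $P$, so $\Lambda_{v_i}=\Lambda_i$. The side $v_iv_k$ corresponds to the curve $C_{0j}$.
2. There is a flat section $\theta$ of $(\Lambda\otimes\mathbb Q)/\Lambda$ which at each corner is the class of a monomial of degree $\equiv G\pmod{w_0}$.

The affine structure on the dual complex used below is that of Gross–Hacking–Keel [GHK, §1] and Engel [En]. Splitting its singularities into focus-focus points is also standard; see [KS].

*Proof.* **Step 1: a family of K3 surfaces.** A general anticanonical divisor of $Y$ is a smooth K3 surface [Sh]. So we can lift $z_0z_1z_2z_3$ to a section of $-K_{\mathcal X}$ whose divisor $\mathcal D$ has smooth K3 fibres for $t\ne0$.

The sequence $0\to\omega_{\mathcal X}\to\mathcal O_{\mathcal X}\to\mathcal O_{\mathcal D}\to0$ shows that $\mathcal D$ is Cohen–Macaulay with $\omega_{\mathcal D}\cong\mathcal O_{\mathcal D}$. It also shows that the special fibre is the reduced toric boundary $B$. In particular $\mathcal D$ is normal.

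The surface $B$ is semi-log-canonical, so $(\mathcal D,B)$ is log canonical by inversion of adjunction [Kk]. As $B$ is Cartier, $\mathcal D$ is canonical. Away from the four fixed points, $B$ has only double normal crossings. So the log canonical centres of $(\mathcal D,B)$ are toric strata of $B$.

Take a semistable reduction and run the minimal model program over $\mathcal D$ [KM, Chapter 7]. We obtain a crepant morphism $f:\mathcal Z\to\mathcal D$, an isomorphism for $t\neq0$. Here $\mathcal Z$ is $\mathbb Q$-factorial and terminal, the fibre $\mathcal Z_0=\sum Z_v$ is reduced, and $(\mathcal Z,\mathcal Z_0)$ is dlt.

Since $K_{\mathcal Z}\sim0$, every Weil divisor on $\mathcal Z$ is Cartier [Ka, Lemma 5.1]. The double curves of $\mathcal Z_0$ are normal and cut out by two Cartier divisors. So $\mathcal Z$ is smooth, and $\mathcal Z_0$ has simple normal crossings, along them. Elsewhere $\mathcal Z_0$ has at most Du Val points. These play no role: whenever we study a component $Z_v$, we pass to its minimal resolution.

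The strict transform of $B_i$ is crepant over a toric pair, so $\mathcal Z_0$ has triple points. Thus we are in Kulikov's type III [Ku]. Each $Z_v$ is rational, its double locus is an anticanonical cycle of rational curves, and the dual complex is a triangulated sphere.

**Step 2: the disc.** At a general point of a double curve of $B$, the threefold $\mathcal D$ has equation $uv=t^\kappa$. There $f$ inserts a chain of $\kappa-1$ ruled surfaces. So the strata of $\mathcal Z_0$ not contracted to points form a subdivided complete graph on four vertices in the sphere.

This graph has four faces. By connectedness, all strata in one open face map to the same fixed point, namely the point common to the three curves bounding that face. Let $\Sigma$ be the closed face belonging to $P$.

Make each triangle a standard lattice triangle. Glue two triangles along the edge of a double curve $C$ so that a function $a$ on vertices is affine across that edge exactly when $(\sum a_vZ_v)\cdot C=0$. At a vertex $v$, the primitive vectors $n_s$ of consecutive edges then satisfy
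$$n_{s-1}+n_{s+1}+(D_s^2)\,n_s=0,$$
where $D_s\subset Z_v$ is the corresponding double curve.

Blowing up a node of the boundary of $Z_v$ (a *corner blow-up*) only subdivides this structure. Blowing up a smooth boundary point on $D_s$ (an *interior blow-up*) changes the gluing along $n_s$ by a primitive shear fixing $n_s$.

We claim that, after corner blow-ups, each $Z_v$ is obtained near $f^{-1}(P)$ from a toric model by interior blow-ups on boundary curves lying over $P$. There are three cases.

- If $v$ is interior to $\Sigma$, this is the existence of toric models [GHK, Proposition 1.3].
- If $v=v_i$ is a corner, $Z_v$ maps crepantly to the minimal resolution of $B_i$, which is toric.
- If $v$ is interior to a side, $Z_v$ is ruled over $C_{0j}$ with two boundary sections. After a corner blow-up, the first section meets a boundary component of the fibre over $P$. Contract the rest of this fibre. The result is a smooth fibre with two sections, which are disjoint by log canonicity. This is a toric germ whose fan is a half-plane.

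In the last two cases the crepant morphism is a sequence of corner and interior blow-ups, and the corner blow-ups can be performed first. This proves the claim.

For each interior blow-up, reglue $\Sigma$ by the inverse shear along a short initial segment of its ray, using distinct lengths. Such a ray points into the interior of $\Sigma$. The far end of the segment becomes a focus-focus point, and the structure at $v$ becomes the fan of the toric model. This gives (1).

**Step 3: the section $\theta$.** Choose $\mathcal H$ so that its support contains no component of $B$. Since $w_0\mid mG$, the sheaf $\mathcal O_X(mG)$ is invertible at $P$. By Nakayama's lemma, $m\mathcal H=\operatorname{div}h$ near $P$ for some rational function $h$. As $\mathcal H$ is Cartier for $t\ne0$, near $f^{-1}(P)$ we have
$$\operatorname{div}(f^*h)=mL+\sum a_vZ_v,$$
with $L$ an integral horizontal divisor. It is Cartier by Step 1.

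Let $\psi$ be the piecewise affine function with $\psi(v)=a_v/m$, and put $\theta=d\psi \bmod\Lambda$. Across the edge of a curve $C$ lying over $P$, the slope of $\psi$ jumps by
$$\frac1m\Big(\sum a_vZ_v\Big)\cdot C=-L\cdot C\in\mathbb Z.$$
So $\theta$ is flat before the regluing.

Let $E$ be the exceptional class of an interior blow-up on $Z_v$, with ray $n$. It has degree one on the boundary curve of $n$ and degree zero on the others. Intersecting $E$ with the principal divisor $mL+\sum_w(a_w-a_v)Z_w$ gives
$$\langle d\psi,n\rangle=-L\cdot E\in\mathbb Z.$$
Hence the shear along $n$ preserves $\theta$, and $\theta$ remains flat after the regluing.

Finally, $\mathcal H|_X$ is the divisor of a homogeneous rational function $\varphi$ of degree $G$. On the chart $z_0=1$ we have $h|_X=\varphi^m$ up to a unit at $P$. On $B_i$, write $\varphi$ as a monomial $\xi$ of degree $\equiv G \pmod{w_0}$ times a rational function on $B_i$. We have $a_{v_i}=0$. Taking orders along the boundary curves of $Z_{v_i}$ gives $a_w\equiv\langle m\xi,n_w\rangle\pmod m$ for each neighbour $w$ of $v_i$ in $\Sigma$. This is (2). ∎

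## 4. The braid relation

For primitive $\xi\in\mathbb Z^2$, let $T_\xi(\eta)=\eta+\det(\xi,\eta)\xi$. The preimage of $\mathrm{SL}_2(\mathbb Z)$ in the universal cover of $\mathrm{SL}_2(\mathbb R)$ is the braid group $\mathrm{Br}_3$. Let $\sigma_\xi$ be the lift of $T_\xi$ given by the path $T_\xi^s$, $0\le s\le1$. All $\sigma_\xi$ are conjugate, and $\sigma_1=\sigma_{(1,0)}$, $\sigma_2=\sigma_{(0,1)}$ are the standard generators. Let $R_m$ be the normal closure of $\sigma_1^m$.

**Lemma 4.1.** Suppose $\sigma_{\xi_1}^{k_1}\sigma_{\xi_2}^{k_2}\sigma_{\xi_3}^{k_3}\in R_m$. Then the number of $j$ with $m\nmid k_j$ is not one. If $m\nmid k_i$ and $m\nmid k_j$, then $\xi_i\equiv\pm\xi_j\pmod m$.

*Proof.* Let $\zeta=e^{2\pi\sqrt{-1}/m}$. The unreduced Burau representation at $-\zeta$ is given on $\mathbb C^3$ by $\sigma_s\mapsto1+u_s\otimes f_s$, where
$$u_1=(\zeta,1,0),\quad u_2=(0,\zeta,1),\quad f_1=(1,-1,0),\quad f_2=(0,1,-1).$$
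If $\xi=\gamma(1,0)$ with $\gamma\in \mathrm{Br}_3$, then $\sigma_\xi^k$ acts as
$$1+\frac{\zeta^k-1}{\zeta-1}\,\gamma u_1\otimes\gamma f_1.$$
This is the identity exactly when $m\mid k$. So the images $t_j$ of our three factors satisfy $t_1t_2t_3=1$, and the first assertion follows.

For the second, by cyclic symmetry suppose $t_1,t_2\ne1$, and write $\xi_j=\gamma_j(1,0)$. The operator
$$(t_2-1)-(t_1^{-1}-1)=t_1^{-1}(t_3^{-1}-1)$$
has rank at most one. So the two rank-one operators on the left have the same image or the same kernel. That is, $\gamma=\gamma_1^{-1}\gamma_2$ fixes the line $[u_1]$ or the line $[f_1]$.

On $\langle u_1,u_2\rangle$ the generators act by
$$\begin{pmatrix}\zeta&-\zeta\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\1&\zeta\end{pmatrix}.$$
Projectively, $\sigma_1\sigma_2\sigma_1$ and $\sigma_1\sigma_2$ have orders $2$ and $3$, and $\sigma_1$ is a rotation through $\pm2\pi/m$ about $[u_1]$. This point is not fixed by $\sigma_2$. So we have the standard faithful action of the $(2,3,m)$ triangle group $\mathrm{PSL}_2(\mathbb Z)/\langle\!\langle T_{(1,0)}^m\rangle\!\rangle$. It is spherical, Euclidean or hyperbolic for $m<6$, $m=6$ or $m>6$ respectively. In each case the stabilizer of $[u_1]$ is generated by $\sigma_1$.

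The same holds for $[f_1]$ in $\langle f_1,f_2\rangle$, with $\zeta^{-1}$ in place of $\zeta$. Hence $\gamma\equiv\pm T_{(1,0)}^s\pmod m$ for some $s$, and $\xi_2\equiv\pm\xi_1$. ∎

### Proof of Theorem D(2)

The section $\theta$ has order $m$, because $G/e$ is prime to $m$. Let $\Lambda'\supset\Lambda$ be the local system of lattices generated by $\theta$. At $v_i$ it equals $\Lambda'_i$. The flat map $\Lambda'\to\mathbb Z/m$ that kills $\Lambda$ and sends $\theta$ to $G/e$ equals $\operatorname{wt}_i$ there.

*Holonomy at a focus-focus point.* Choose a basis $\alpha,\beta$ of $\Lambda$ in which the holonomy is $\alpha\mapsto\alpha$, $\beta\mapsto\beta\pm\alpha$. Since $\theta$ is invariant, $\Lambda'=\langle\alpha/m,\beta\rangle$. So the holonomy on $\Lambda'$ is $T_\xi^{\pm m}$ with $\xi=\alpha/m$ primitive.

*Holonomy along the boundary.* Let $M'$ be the lattice of Laurent monomials in $z_1,z_2,z_3$ of degree divisible by $e$. It contains $\tau=z_1z_2z_3$. Each $\Lambda_i'$ maps isomorphically to $M'/\mathbb Z\tau\cong\mathbb Z^2$. The classes $\xi_j$ of $z_j^{e/g_j}$ are primitive, and
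$$g_1\xi_1+g_2\xi_2+g_3\xi_3=0,\qquad |\det(\xi_j,\xi_k)|=\frac{(e/g_j)(e/g_k)}{e}=g_i. \tag{4.1}$$

At $v_i$ the inward conormals of the two sides are $\xi_j$ and $\xi_k$. So the corners of $\Sigma$ agree with those of a plane triangle $Q$ with inward conormals $\xi_1,\xi_2,\xi_3$. Parallel transport along the side $v_iv_k$ fixes $\xi_j$ and preserves orientation. It therefore equals $T_{\xi_j}^{k_j}$ for some integer $k_j$.

Put $c=\deg\tau/e\equiv rG/e\pmod m$. On a monomial with exponents $(p_1,p_2,p_3)$, the difference $\operatorname{wt}_i-\operatorname{wt}_k$ equals $(p_k-p_i)c$. Evaluating on $\xi_j$ and $\xi_k$ shows that $p_k-p_i=\pm g_j\det(\xi_j,\cdot)$. Parallel transport preserves weights, so
$$k_j\operatorname{wt}_k(\xi_j)\equiv\pm g_jc\pmod m. \tag{4.2}$$

*Lifting to $\mathrm{Br}_3$.* A framing of the disc lifts the holonomy of $\Lambda'$ to a homomorphism into $\mathrm{Br}_3$. Along a simple loop, the inward conormal turns once relative to the framing. So the lift depends only on the flat bundle along the loop together with this conormal section, and it varies continuously with them.

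Shrink the shear parameters to zero through real values. A small loop around a focus-focus point becomes a simple loop in the plane, and $\partial\Sigma$ becomes $\partial Q$. Both of these have trivial lift. Hence the small loops lift to elements $\sigma_\xi^{\pm m}$, and $\partial\Sigma$ lifts to the product of the $\sigma_{\xi_j}^{k_j}$ in cyclic order. The boundary is a product of conjugates of small loops, so this product lies in $R_m$.

*Conclusion.* Suppose some $k_j$ is not divisible by $m$. By Lemma 4.1, after renumbering, $\xi_2\equiv\pm\xi_3\pmod m$. Then (4.1) gives first $m\mid g_1$ and then $g_2\equiv\mp g_3\pmod m$.

Otherwise (4.2) gives $m\mid g_jc$ for all $j$. So $m\mid c$, and hence $m\mid r$. As $r\le4$, we get $m\in\{2,3,4\}$. By Theorem D(1), $m\mid e$. Being a prime power, $m$ divides one $g_j$. The other two are units modulo $m$, hence congruent to $\pm1$. ∎

## 5. The graph of a smoothable space

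The rest of the paper is arithmetic. Let $\Gamma$ be the graph on $\{0,1,2,3\}$ whose edges are the pairs $ij$ with $g_{ij}>1$. Draw an *arrow* $i\to j$ if $m_i>1$ and $m_i\mid g_{ij}$, and say that $ij$ *carries* $m_i$. Each vertex with $m_i>1$ has exactly one outgoing arrow. By Theorem D(1) and coprimality,
$$g_{ij}=d_{ij}\cdot(\text{product of the }m\text{'s carried by }ij),\qquad d_{ij}\in\mathbb Z,\qquad\prod d_{ij}=d.$$

We use three facts repeatedly:

- $g_{ij}\mid w_k+w_l$.
- If $i\to j$, then $m_i\mid g_{ik}\pm g_{il}$.
- If $i\to j$ and $i$ is not a leaf of $\Gamma$, then $g_{ik}\ne g_{il}$, so $m_i\le g_{ik}+g_{il}$.

Call $\Gamma$ a *star* if some vertex lies on all its edges.

**Proposition 5.1.** If $\Gamma$ is a star, then $X$ belongs to one of families 1–5, with $(r,d)=(4,1),(4,1),(3,2),(2,5),(2,6)$ respectively.

*Proof.* Let $0$ be the centre. For $j\geq1$ write $g_{0j}=\delta_jm_j$. Put $\delta=\delta_1\delta_2\delta_3$ and $s=r-m_0$. Then $w_j=\delta_jm_j^2$ and $w_0=m_0\delta m_1m_2m_3$. Equations (E1) and (E2) become
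$$\sum\delta_jm_j^2=s\delta\,m_1m_2m_3,\qquad \frac{\delta_1+\delta_2+\delta_3}{m_0}+s\delta=\frac{24}{m_0+s}.$$
The $\delta_j$ are pairwise coprime. By Rosenberger [Ro], the first equation then has positive solutions only if, up to order, $(\delta_1,\delta_2,\delta_3;s\delta)$ is one of
$$(1,1,1;1),\ (1,1,2;2),\ (1,1,1;3),\ (1,1,2;4),\ (1,1,5;5),\ (1,2,3;6).$$
The first two have no pairwise coprime solutions, by reduction modulo $3$ and $4$ respectively. In the other four cases, the second equation gives $m_0=1$, except that $m_0=2$ is also possible for $(1,1,2;4)$. ∎

## 6. Proof of Theorem A

Families 1 and 2 smooth to $\mathbb P^3$ by [DLT]. Conversely, let $r=4$ and $d=1$. Then $\sum x_i=4$, $\sum N_{ij}=6$, and every $g_{ij}$ is the product of the $m$'s it carries.

By Proposition 5.1 it suffices to show that $\Gamma$ is a star. Every edge carries an arrow, so any cycle of $\Gamma$ is a cycle of arrows. If $\Gamma$ is not a star, we are in one of five cases.

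**(a) Two disjoint edges.** Here $g_{01}=m_0m_1$ and $g_{23}=m_2m_3$. By (E1), $m_0+m_1=sg_{23}$ and $m_2+m_3=s'g_{01}$ for positive integers with $s+s'=4$. Then (E2) reads $g_{01}+g_{23}+ss'=6$. But the left side is at least $8$.

**(b) A cycle $0\to1\to2\to3\to0$.** With indices modulo $4$, we have $m_i\le m_{i-1}+1\le m_{i+2}+2$. So $x_i=m_i/(m_{i+1}m_{i+2})<1$ for all $i$, contradicting (E1).

**(c) A cycle $0\to1\to2\to0$, with $g_{03}=m_3\ge1$.** Here
$$x_0=\frac{m_0}{m_1},\quad x_1=\frac{m_1}{m_2m_3},\quad x_2=\frac{m_2}{m_0m_3},\quad x_3=\frac{m_3}{m_0m_1m_2}.$$
We have $m_0\mid w_2+w_3=m_1m_2^2+m_3^2$ and $m_2\equiv\pm m_3 \pmod{m_0}$. Hence $m_0\mid m_1+1$.

If $m_3=1$, the same divisibility holds cyclically. Since $x_0x_1x_2=1$, one of these three is at most $1$. So $\sum x_i\le1+\frac32+\frac43+\frac1{30}<4$.

Let $m_3\ge2$. Then $m_1\le m_0+1\le m_2+m_3+1$ and $m_2\le m_1+1\le m_0+2$, so $x_1,x_2\le1$. Also $m_1\ge3$, since $m_1=2$ would force $m_0=m_2=3$. Finally $N_{12}=m_3/m_2<6$ and $2\le m_0\le m_1+1$ give
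$$x_0+x_3<\frac{m_0+6/m_0}{m_1}<2.$$
This contradicts (E1).

In the remaining cases $\Gamma$ is a path $3-0-1-2$ with $3\to0\to1$. Put $a=g_{03}=m_3$, $b=g_{01}$ and $c=g_{12}$.

**(d) The path with $b=m_0$ and $c=m_1m_2$.** We have $N_{12}=a$ and $N_{03}=c/m_0$. So (E2) and (E1) give
$$a+\frac c{m_0}<\frac{24}r,\qquad c\mid a+m_0b,\qquad m_1b+m_2=rab-\frac{a(a+m_0b)}c. \tag{6.1}$$
Thus $2\le a\le5$, and $b\mid a\pm1$. The first two conditions leave only $(a,b,c)=(2,3,11),(5,3,2),(5,4,3)$. The right side of the last equation is then $22$, $25$, $45$. The left side lies in $\{14,34\}$, $\{5,7\}$, $\{7,13\}$ respectively. This is a contradiction.

**(e) The path with $1\to0$.** Here $b=m_0m_1$ and $c=m_2$, with $m_0\mid a\pm1$ and $m_1\mid c\pm1$. By symmetry assume $a>c$. Equation (E1) reads
$$a^2+c^2=Db,\qquad D=4ac-am_0-cm_1.$$
As $a$ and $c$ are coprime, $Db$ is divisible by neither $3$ nor $4$. In particular $b\geq10$. Also $m_0\mid c^2+1$, and $N_{01}=1$ gives $N_{12}=a/m_1<5$.

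If $c=2$, then $m_1=3$, which is impossible. If $c=3$, then $m_1=2$, $m_0=5$ and $a<10$. But no $a$ with $3<a<10$ is prime to $6$ and congruent to $\pm1$ modulo $5$. So $c\ge4$, and $cm_0\ge10$.

Put $p=b/(ac)$ and $\eta=D/(ac)$. Then
$$\eta=\frac{a/c+c/a}b<\frac5{cm_0}+\frac1b\le\frac35.$$
We have $N_{03}+N_{12}=(4-\eta)/p$ and $N_{23}=p$. So (E2) gives $(4-\eta)/p+p<5$, that is, $(1-p)(4-p)<\eta$.

If $m_0\le(a+1)/2$ or $m_1\le(c+1)/2$, then $p\le\frac12\cdot\frac65\cdot\frac54=\frac34$. This gives $(1-p)(4-p)\ge\frac{13}{16}>\eta$. Hence $m_0=a+\varepsilon$ and $m_1=c+\varepsilon'$ for some signs $\varepsilon,\varepsilon'$.

Now (E1) gives $D(b+1)=4ac-\varepsilon a-\varepsilon'c$. For $a>c\ge4$ this forces $2<D<7$, so $D=5$. Substituting,
$$ac+(5\varepsilon'+\varepsilon)a+(5\varepsilon+\varepsilon')c+5\varepsilon\varepsilon'+5=0.$$
The left side is positive unless $\varepsilon=\varepsilon'=-1$. In that case $(a-6)(c-6)=26$, so $(a,c)=(32,7)$ or $(19,8)$. Both give $3\mid b$, a contradiction. ∎

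## 7. Proof of Theorem B

Smooth Fano threefolds form finitely many families, so there are finitely many pairs $(r,d)$. Suppose there is an infinite sequence of distinct smoothable $X$ whose graphs are not stars.

We pass to subsequences freely. Thus we may assume that $r$, the graph, the arrows, the $d_{ij}$ and all other bounded integers below are constant. We may also assume that each $m_i$ is constant or tends to infinity. Let $I\ne\emptyset$ be the set of $i$ with $m_i\to\infty$.

The inequality $m_i\le g_{ik}+g_{il}$ gives:

$(\ast)$ If $i\in I$ is not a leaf and $i\to j$, there is $k\in I$ with $k\neq j$, $k\to i$ and $m_i=O(m_k)$.

Following arrows backwards, we see that $I$ contains a cycle of length $4$, a cycle of length $3$, or a leaf.

**Case 1: a cycle of length 4.** By $(\ast)$ all $m_i$ have the same order of magnitude. So every $x_i\to0$, contradicting (E1).

**Case 2: a cycle $0\to1\to2\to0$, with $3\notin I$.** Take indices modulo $3$. By $(\ast)$, $m_0,m_1,m_2$ have the same order. So the integers $(g_{i-1,i}\pm g_{i3})/m_i$ are constant. Hence each $m_i$ is a fixed linear polynomial in $y=m_0$, with positive slope and some root $\rho_i$.

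The equation $\sum w_i=rG$ holds for infinitely many $y$, so it is an identity of polynomials. Up to positive constants, $w_i=m_i^2m_{i-1}$, $w_3=1$ and $G=m_0m_1m_2$. Evaluating at $\rho_i$ gives $m_{i+1}(\rho_i)<0$. Thus $\rho_0<\rho_1<\rho_2<\rho_0$, which is absurd.

**Case 3: a cycle $0\to1\to2\to0$, with $3\in I$.** Say $3\to0$. By $(\ast)$, vertex $3$ is a leaf, $m_2=O(m_1)$ and $m_1=O(m_0)$. Since $N_{12}\ge m_3/m_2$, we have $m_3=O(m_2)$. Then $m_0\le g_{02}+g_{03}=O(m_2)$.

So the quotients in the congruences at $0,1,2$ are bounded. As in Case 2, all four $m_i$ are linear polynomials in $y=m_0$ with positive slope.

The positive integer $rg_{12}-m_0=g_{12}(x_1+x_2+x_3)$ is bounded, hence constant. Therefore $m_1(0)>0$. At $y=0$ the identity $\sum w_i=rG$ becomes
$$C\,m_1(0)m_2(0)^2+C'm_3(0)^2=0,\qquad C,C'>0.$$
So $m_2(0)=0$, and $m_2/m_0$ is constant. This is impossible for coprime integers tending to infinity.

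**Case 4: no such cycle.** Then $I$ contains a leaf, say $3\to0$. As $\Gamma$ is not a star, $g_{12}>1$. We have $m_1,m_2\le g_{12}+1$, and $m_0<rg_{12}$ by (E1). If $g_{12}$ were bounded, $x_3$ would tend to infinity. So $g_{12}\to\infty$.

Since $N_{03}$ is bounded, $0\in I$ and its arrow does not point to $3$. Say $0\to1$. Since $N_{12}$ is bounded, one of $1,2$ lies in $I$ and points to $0$. Since $g_{12}\to\infty$, the other lies in $I$ and points along the edge $12$. There is no cycle of length $3$, so $2\to1\to0$. By $(\ast)$, vertex $2$ is a leaf.

Write
$$a=g_{03}=\alpha m_3,\qquad b=g_{01}=\beta m_0m_1,\qquad c=g_{12}=\gamma m_2,$$
with $\alpha,\beta,\gamma$ constant. The numbers $N_{03}=\alpha c/m_0$ and $N_{12}=\gamma a/m_1$ are bounded, while $m_0\le a+1$ and $m_1\le c+1$. So $a,c,m_0,m_1$ have the same order, and
$$um_0=a+\varepsilon,\qquad vm_1=c+\varepsilon'$$
for fixed positive integers $u,v$ and fixed signs $\varepsilon,\varepsilon'$.

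Equation (E1) reads $a^2/\alpha+c^2/\gamma=Db$ with $D=rac-am_0-cm_1$. So $D$ is a bounded positive integer, hence constant. Put $\kappa=D\beta/(uv)$. Infinitely many points $(a,c)$ lie on both conics
$$F_1=\frac{a(a+\varepsilon)}u+\frac{c(c+\varepsilon')}v-rac+D=0,$$
$$F_2=\frac{a^2}\alpha+\frac{c^2}\gamma-\kappa(a+\varepsilon)(c+\varepsilon')=0.$$

The second conic contains no real line. Indeed, every real line meets $\{(a+\varepsilon)(c+\varepsilon')=0\}$, where $F_2>0$. Having infinitely many real points, $F_2$ is therefore irreducible, and $F_2=\lambda F_1$ by Bézout's theorem.

The coefficients of $ac$, $a$ and $c$ give $\kappa=\lambda r$ and $ru=rv=-\varepsilon\varepsilon'$. So $r=u=v=1$. The coefficients of $a^2$ and $c^2$ give $\alpha=\gamma=1/\lambda$. As $\alpha$ and $\gamma$ are coprime, $\alpha=\gamma=\kappa=1$. Then $F_2=0$ is an ellipse and has only finitely many integral points, a contradiction.

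So only finitely many smoothable $X$ have a graph that is not a star. Proposition 5.1 finishes the proof. ∎

## 8. Proof of Theorem C

Let $r=2$ and $d=4$, so $\sum x_i=2$ and $\sum N_{ij}=12$. We may assume $d_{01}=4$. Every other $g_{ij}$ is then odd and equals the product of the $m$'s it carries. Also $m_2$ and $m_3$ are odd.

Suppose no arrow from $0$ or $1$ leaves the edge $01$. Then $N_{01}=4g_{23}<12$, so $g_{23}=1$. Hence $w_2+w_3=m_2^2+m_3^2\equiv2\pmod4$, contradicting $g_{01}\mid w_2+w_3$. So we may assume $1\to2$, and then $m_1\geq3$ is odd.

**A 2-adic constraint.** Put
$$W=g_{02}g_{12}m_2+g_{03}g_{13}m_3,$$
$$E_0=g_{02}g_{13}m_2+g_{03}g_{12}m_3,\qquad E_1=g_{02}g_{13}m_3+g_{03}g_{12}m_2.$$
Equations (E1) and (E2) become
$$g_{23}W=g_{01}\,(2G/g_{01}-m_0g_{02}g_{03}-m_1g_{12}g_{13}),$$
$$12m_0m_1m_2m_3=g_{01}g_{23}(m_0m_1+m_2m_3)+m_0E_0+m_1E_1. \tag{8.1}$$
Modulo $8$ we have $E_0\equiv g_{12}g_{13}W$ and $E_1\equiv g_{02}g_{03}W$. Moreover $4\mid W$. If $m_0$ were odd, the right side of (8.1) would be divisible by $8$ and the left side would not. So $m_0$ is even, $0\to1$, and $g_{01}=4m_0$.

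Let $\nu=v_2(4m_0)$, where $v_2$ is the 2-adic valuation. Then $v_2(W)=\nu\geq3$, and (8.1) gives $v_2(E_1)>\nu$. The identity
$$g_{02}g_{03}E_1=g_{03}^2W+(g_{02}^2-g_{03}^2)g_{03}g_{13}m_3$$
now yields
$$v_2(g_{02}^2-g_{03}^2)=v_2(4m_0). \tag{8.2}$$
In particular $2\to0$ or $3\to0$. This leaves three shapes.

**(a) The path $3\to0\to1\to2$.** Put $a=m_3$, $b=4m_0$ and $c=m_1m_2$. Then (6.1) holds with $r=2$. With $m_0\mid a\pm1$ and (8.2), the possible pairs $(a,m_0)$ are
$$(3,2),\ (5,2),\ (5,6),\ (7,4),\ (9,4),\ (11,2),\ (11,6),\ (11,10).$$
The first two conditions of (6.1) leave
$$(a,m_0,c)=(5,2,3),\ (5,2,7),\ (11,6,5),\ (11,10,3).$$
In each case $m_1=c$ and $m_2=1$. The left side of the last equation in (6.1) is $25,57,121,121$. The right side is $45,65,187,-627$. So none occurs.

**(b) The cycle $0\to1\to2\to3\to0$.** By parity, $m_2\ge2m_3-1$ and $m_1\ge2m_2-1$. Also $m_1\le4m_0+1$ and $m_0\le m_3+1$. Hence
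$$x_1=\frac{m_1}{m_2m_3}\le\frac{4m_3+5}{(2m_3-1)m_3}\le\frac{17}{15}.$$
Each of $x_0=m_0/(m_1m_2)$, $x_2=m_2/(4m_0m_3)$ and $x_3=m_3/(4m_0m_1)$ is less than $\frac14$. So $\sum x_i<2$.

**(c) The cycle $0\to1\to2\to0$.** We distinguish three positions of vertex $3$.

*Suppose $3\to2$ or $m_3=1$.* Then $m_2\mid4m_0m_1^2+m_3^2$ and $m_1\equiv\pm m_3\pmod{m_2}$. So $4m_0+1=qm_2$ for an integer $q$, and $q>1$ by (8.2). Both $m_2$ and $q$ are congruent to $\pm1$ modulo $m_0$. Hence $(m_0-1)^2\le4m_0+1$, and $m_0\le6$.

With $m_1\mid4m_0\pm1$, this gives $(m_0,m_1,m_2)=(2,7,3)$ or $(6,23,5)$. Then (E1) becomes
$$m_3^2-273m_3+440=0\qquad\text{or}\qquad m_3^2-4945m_3+13416=0.$$
Neither has an integer root.

*Suppose $3\to1$.* Then $m_1\mid4m_0^2m_2+m_3^2$ and $m_3\equiv\pm4m_0\pmod{m_1}$. So $m_1\mid m_2+4$. Also $m_1\ge2m_2-1$ and $x_1=m_1/m_2<2$. Hence $(m_1,m_2)=(9,5)$. Now $m_0\mid5\pm1$, coprimality and (8.2) give $m_0=2$. Then (E1) becomes $m_3^2-72m_3+305=0$, which has no integer root.

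*Suppose $3\to0$.* Then $4m_0\mid m_1m_2^2+m_3^2$ and $m_2\equiv\pm m_3\pmod{m_0}$. So $m_1\equiv7\pmod8$, and $m_1+1=qm_0$ with $q\le(m_1+1)/2$. From $m_1\mid4m_0\pm1$ we get $m_1\mid4\pm q$, which forces $q=4$. Thus $m_1=4m_0-1$.

Next, $m_1\mid w_0+w_3=m_3(4m_0^2m_2+m_3)$ gives $m_1\mid m_2+4m_3$. Also $m_2\le(m_1+1)/2=2m_0$. As $m_2,m_3\ge3$ are odd and coprime,
$$x_1+x_2\le\frac4{m_2}+\frac3{2m_3}\le\frac{49}{30}.$$
Finally $N_{12}=m_3/m_2<12$ gives $x_3<3/(m_0m_1)$. If $m_0\ge4$, then $x_0+x_3<\frac4{15}+\frac1{20}$, so $\sum x_i<2$. If $m_0=2$, then $m_1=7$ and every $x_i<\frac12$. Both contradict (E1). ∎

## References

- [CL1] J. A. Chen, Y. Lee, *Weighted projective spaces admitting $\mathbb Q$-Gorenstein smoothings to $\mathbb P^3$*, arXiv:2609.37242.
- [CL2] J. A. Chen, Y. Lee, *Weighted projective spaces admitting $\mathbb Q$-Gorenstein smoothings to Fano threefolds with Picard number one*, arXiv:2609.37268.
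- [DeV] K. DeVleming, *Moduli of surfaces in $\mathbb P^3$*, Compos. Math. 158 (2022).
- [DLT] K. DeVleming, J. Li, S. Torres, *Weighted projective degenerations of $\mathbb P^n$*, arXiv:2606.21660.
- [En] P. Engel, *Looijenga's conjecture via integral-affine geometry*, J. Differential Geom. 109 (2018).
- [GHK] M. Gross, P. Hacking, S. Keel, *Mirror symmetry for log Calabi–Yau surfaces I*, Publ. Math. IHÉS 122 (2015).
- [HP] P. Hacking, Y. Prokhorov, *Smoothable del Pezzo surfaces with quotient singularities*, Compos. Math. 146 (2010).
- [Ka] Y. Kawamata, *Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces*, Ann. of Math. 127 (1988).
- [Kk] M. Kawakita, *Inversion of adjunction on log canonicity*, Invent. Math. 167 (2007).
- [KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge, 1998.
- [KS] M. Kontsevich, Y. Soibelman, *Affine structures and non-Archimedean analytic spaces*, in *The unity of mathematics*, Birkhäuser, 2006.
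- [Ku] V. Kulikov, *Degenerations of K3 surfaces and Enriques surfaces*, Math. USSR Izv. 11 (1977).
- [Ro] G. Rosenberger, *Über die diophantische Gleichung $ax^2+by^2+cz^2=dxyz$*, J. reine angew. Math. 305 (1979).
- [Sc] M. Schlessinger, *Rigidity of quotient singularities*, Invent. Math. 14 (1971).
- [SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.
- [Sh] V. Shokurov, *Smoothness of the general anticanonical divisor on a Fano 3-fold*, Math. USSR Izv. 14 (1980).
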